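\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\A{\mathrm{A}} \def\Sy{\mathrm{S}} \def\Aut{\mathrm{Aut}}
\def\Cen{\mathbf{C}} \def\Nor{\mathbf{N}} \def\Fit{\mathbf{F}}
\def\Cos{\mathrm{Cos}} \def\Ga{{\it\Gamma}} \def\tr{\mathrm{tr}} \def\T{\mathsf{T}}
\def\GL{\mathrm{GL}} \def\PGL{\mathrm{PGL}} \def\PGU{\mathrm{PGU}}
\def\PSL{\mathrm{PSL}} \def\PSiL{\mathrm{P\Sigma L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Vertex-primitive $2$-arc-transitive digraphs]{A short proof of the Giudici--Li--Xia theorem on vertex-primitive $2$-arc-transitive digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Giudici, Li and Xia that produces infinitely many vertex-primitive $2$-arc-transitive digraphs and determines their automorphism groups. The proof does not use the classification of finite simple groups.
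\end{abstract}

\maketitle

\section{Introduction}

By a \emph{digraph} we mean a finite set of vertices carrying an irreflexive anti-symmetric relation $\rightarrow$. Its \emph{$s$-arcs} are the sequences $v_0\rightarrow v_1\rightarrow\dots\rightarrow v_s$, and its \emph{arcs} are the $1$-arcs. The digraph is \emph{$s$-arc-transitive} if its automorphism group has a single orbit on $s$-arcs, and \emph{vertex-primitive} if that group is primitive on the vertices. It is \emph{$k$-regular} if each vertex has exactly $k$ in-neighbors and $k$ out-neighbors.

Praeger~\cite{Praeger1989} showed that $s$-arc-transitive digraphs exist for every $s$ and every valency. She then asked whether a $2$-arc-transitive digraph can have a vertex-primitive almost simple automorphism group~\cite[Question~5.9]{Praeger1990}. The first examples were found by Giudici, Li and Xia~\cite{GLX2017}. Yin, Feng and Xia~\cite{YFX2022} later proved that the smallest of them has the fewest vertices among all vertex-primitive $2$-arc-transitive digraphs of valency at least $2$. For recent work on bounding $s$ in the vertex-primitive case, see~\cite{CY2026}. The purpose of this paper is to give a simpler proof of the main theorem of~\cite{GLX2017}.

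For a subgroup $H$ of a finite group $G$ and $g\in G$, let $\Cos(G,H,g)$ be the set of right cosets of $H$ in $G$, with $Hh_1\rightarrow Hh_2$ whenever $h_2h_1^{-1}\in HgH$. This is a digraph precisely when $g^{-1}\notin HgH$. We write $\phi$ for the field automorphism of $\PGL_3(p^2)$ that raises matrix entries to the $p$th power, and $\gamma$ for the graph automorphism given by the inverse transpose. These are commuting involutions.

\begin{theorem}[{\cite[Theorem~1.1]{GLX2017}}]\label{main}
Suppose that $p>3$ is prime and $p\equiv\pm2\pmod{5}$. Put $G=\PSL_3(p^2)$, and denote the natural map $\GL_3(p^2)\to\PGL_3(p^2)$ by $\varphi$. Choose $a,b\in\mathbb{F}_{p^2}$ with $a^2+a-1=b^2+b+1=0$, and set
\begin{gather*}
g=\begin{pmatrix}b^{-1}&0&1\\0&a-b&0\\1&0&-b\end{pmatrix}^{\varphi},\qquad
x=\begin{pmatrix}a^{-1}&1&-a\\-1&a&-a^{-1}\\-a&a^{-1}&1\end{pmatrix}^{\varphi},\\
y=\begin{pmatrix}-b^{-1}&0&0\\0&0&1\\0&b&0\end{pmatrix}^{\varphi},\qquad H=\langle x,y\rangle.
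\end{gather*}
Then $\A_6\cong H<G$, $g\in G$ and $g^{-1}\notin HgH$. The digraph $\Cos(G,H,g)$ is $6$-regular, vertex-primitive and $2$-arc-transitive, and its automorphism group is
$$
\begin{cases}
\PSL_3(p^2){:}\langle\gamma\phi\rangle&\text{if $p\equiv1\pmod{3}$,}\\
\PSL_3(p^2){:}\langle\phi\rangle=\PSiL_3(p^2)&\text{if $p\equiv2\pmod{3}$.}
\end{cases}
$$
\end{theorem}

The proof in~\cite{GLX2017} identifies $H$ and the arc stabilizer by computing characteristic polynomials and products of dense matrices. It proves $g\in G$ by a separate calculation for each residue of $p$ modulo $3$. It finds the automorphism group from the theorem of Liebeck, Praeger and Saxl~\cite{LPS1987}, which depends on the classification of finite simple groups, followed by representation theory and a count of conjugates.

We replace these steps with three observations. First, $g$ is represented by a polynomial in a matrix for $x$, and conjugates a diagonal involution of $H$ to a monomial one. Once $H$ is written as a permutation group, this makes $2$-arc-transitivity visible. Second, one explicit outer automorphism of $G$ preserves $H$ and sends $g$ to an $H$-conjugate. This gives both $g\in G$ and the extra automorphism of the digraph. Third, a local argument shows that $G$ has index at most $2$ in the full automorphism group. Beyond textbook group theory, we use only Moore's presentation of $\A_6$ and, for primitivity, Mitchell's list of the maximal subgroups of $\PSL_3(q)$, which~\cite{GLX2017} also needs.

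Several ingredients come from earlier work. The criterion in Lemma~\ref{Coset}, the approach to maximality in Lemma~\ref{Maximal}, the element $z$ and the fact that $gx=xg$ are from~\cite{GLX2017}; we prove what we need of them. The four generators of $H$ in Section~\ref{sec3} are, up to a choice of coordinates, the classical generators of the Valentiner group found in~\cite{Blichfeldt1917}. Lemma~\ref{Index} adapts the method of the Thompson--Wielandt theorem (see~\cite{vanBon2003}); related results on point stabilizers in primitive groups are due to Knapp~\cite{Knapp1973}.

\section{Preliminaries}

All groups are finite, and permutations are composed from left to right. When $G$ is simple and $H<G$, we identify $G$ with the group of permutations of $\Cos(G,H,g)$ that it induces by right multiplication.

\begin{lemma}\label{Coset}
Let $G$ be a simple group, $H$ a maximal subgroup of $G$, and $K$ a maximal subgroup of $H$. Suppose that $g\in G$ and that $gKg^{-1}$ is a subgroup of $H$ which is transitive on the right cosets of $K$ in $H$. Then $g^{-1}\notin HgH$, the digraph $\Cos(G,H,g)$ is $|H{:}K|$-regular, and $G$ is primitive on its vertices and transitive on its arcs and $2$-arcs.
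\end{lemma}

\begin{proof}
If $g$ were in $H$, then $gKg^{-1}$ would fix the coset $Kg^{-1}$. So $g\notin H=\Nor_G(H)$. Hence $K\leqslant H\cap g^{-1}Hg<H$, and therefore $H\cap g^{-1}Hg=K$.

Put $u=Hg^{-1}$, $v=H$ and $w=Hg$, so that $u\rightarrow v\rightarrow w$, $G_{vw}=K$ and $G_{uv}=gKg^{-1}$. By construction $G$ is transitive on arcs, so $H$ acts on the out-neighbors of $v$ as it does on the cosets of $K$. Thus there are $|H{:}K|>1$ out-neighbors, and $G_{uv}$ permutes them transitively. It follows that $G$ is transitive on $2$-arcs. It also follows that $u$, being fixed by $G_{uv}$, is not an out-neighbor of $v$; that is, $g^{-1}\notin HgH$. Finally, $G$ is primitive because $H$ is maximal.
\end{proof}

Moore~\cite{Moore1897} (see also~\cite[\S6.3]{CM1980}) proved that the permutations
\begin{equation}\label{perms}
z=(1\,2\,3),\quad r=(1\,2)(3\,4),\quad s=(1\,2)(4\,5),\quad y=(1\,2)(5\,6)
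\end{equation}
generate $\A_6$ with defining relations
\begin{equation}\label{Moore}
\begin{gathered}
z^3=r^2=s^2=y^2=1,\qquad(zr)^3=(rs)^3=(sy)^3=1,\\
(zs)^2=(zy)^2=(ry)^2=1.
\end{gathered}
\end{equation}

Let $p$ be as in Theorem~\ref{main}. By Mitchell~\cite{Mitchell1911} (see also~\cite[Tables~8.3 and~8.4]{BHR2013}), each maximal subgroup of $\PSL_3(p^2)$ is one of the following:
\begin{itemize}
\item[(a)] a soluble group;
\item[(b)] the stabilizer of a point, a line or a conic, whose quotient by its soluble radical is $\PGL_2(p^2)$;
\item[(c)] a group isomorphic to a subgroup of $\PGL_3(p)$ or $\PGU_3(p)$;
\item[(d)] a group isomorphic to $\A_6$.
\end{itemize}

\begin{lemma}\label{Maximal}
For such $p$, every subgroup of $\PSL_3(p^2)$ isomorphic to $\A_6$ is maximal.
\end{lemma}

\begin{proof}
The simple group $\A_6$ does not embed in a group of type~(a). Nor does it embed in one of type~(b), as the Sylow $3$-subgroups of $\PGL_2(p^2)$ are cyclic. The order of a group of type~(c) divides $p^3(p^2-1)(p^3\pm1)$, which is prime to $5$. This leaves only~(d).
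\end{proof}

For the next lemma, recall that a \emph{component} of a group $B$ is a subnormal quasisimple subgroup, and that a component centralizes every normal subgroup of $B$ not containing it~\cite[(31.4)]{Aschbacher2000}. We denote the Fitting subgroup of $B$ by $\Fit(B)$.

\begin{lemma}\label{Index}
Let $\Ga$ be a $6$-regular digraph and $A=\Aut(\Ga)$. If $G\leqslant A$ is vertex-primitive and arc-transitive, with vertex stabilizer isomorphic to $\A_6$, then $|A{:}G|\leqslant2$.
\end{lemma}

\begin{proof}
Fix an arc $v\rightarrow w$ and put $B=A_{vw}$. Let $L$ be the kernel of $A_v$ on the out-neighbors of $v$, and $M$ the kernel of $A_w$ on the in-neighbors of $w$. We show that $L=M=1$. This suffices, since then $|A{:}G|=|A_v{:}G_v|\leqslant6!/360=2$.

The groups $G_v$ and $G_w$ induce $\A_6$ on these two sets of six vertices. Hence each of $B/L$ and $B/M$ is $\A_5$ or $\Sy_5$, and the image of $G_{vw}$ in each is $\A_5$. Moreover $G_v$ and $G_w$ are distinct maximal subgroups of $G$, so they generate $G$. A subgroup of $A_v$ normalized by $G$ fixes every vertex. Therefore
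\begin{equation}\label{char}
\text{a subgroup characteristic in both $L$ and $M$ is trivial.}
\end{equation}

We apply~\eqref{char} three times. First, the subgroups of $B$ isomorphic to $\A_6$ all lie in $L\cap M$, and so generate a characteristic subgroup of both $L$ and $M$. Hence $B$ has no such subgroup. Second, $\Fit(B)\leqslant L\cap M$, so $\Fit(B)=\Fit(L)=\Fit(M)=1$. In particular $L$ and $M$ have trivial center, and the nontrivial group $B$ has a component. Third, the components of $B$ cannot all lie in $L\cap M$, for they would then be exactly the components of $L$, and also those of $M$. Reversing all arcs if necessary, we may assume that some component is not in $L$, and so centralizes $L$.

Thus $C=\Cen_{A_v}(L)$ has nontrivial image in $A_v/L$, which is $\A_6$ or $\Sy_6$. This image is normal, so it contains $\A_6$, and hence $G_v\leqslant CL=C\times L$. As $L$ has no subgroup isomorphic to $\A_6$, the projection of $G_v$ to $L$ is trivial. So $G_v$ centralizes $L$. Then the image of $L$ in $B/M$ centralizes the image $\A_5$ of $G_{vw}$, which forces $L\leqslant M$. Now $M/L$ is a normal subgroup of $B/L$ of order at most $120/60=2$. Hence $L=M$, and~\eqref{char} gives $L=M=1$.
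\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec3}

We keep the notation of Theorem~\ref{main}, and put $c=a^{-1}$. Then
$$
c=a+1,\qquad a^2=2-c,\qquad c^2=2+a,\qquad b^{-1}=b^2=-1-b.
$$
Let $D$ be the matrix displayed for $g$, and let $D'$ be the matrix obtained from it on replacing $b$ by $b^{-1}$. Since $(a-b)(a-b^{-1})=a^2+a+1=2$, we have
\begin{equation}\label{inverse}
DD'=2I,
\end{equation}
so $D$ is indeed invertible. Define
\begin{align*}
Z&=\begin{pmatrix}0&0&1\\-1&0&0\\0&-1&0\end{pmatrix},&
R&=\begin{pmatrix}1&0&0\\0&-1&0\\0&0&-1\end{pmatrix},\\
S&=\frac12\begin{pmatrix}-1&-a&-c\\-a&-c&1\\-c&1&a\end{pmatrix},&
Y&=\begin{pmatrix}-1&0&0\\0&0&b\\0&b^{-1}&0\end{pmatrix}.
\end{align*}
Note that $S=2ee^\T-I$, where $e=\frac12(1,-a,-c)^\T$ satisfies $e^\T e=1$. Thus $Z,R,S$ are orthogonal, $R,S,Y$ are involutions, and all four matrices have determinant $1$. Write $z,r,s$ for the images of $Z,R,S$ in $G$. The image of $Y$ is $y$, because $Y$ is $b$ times the matrix displayed for $y$.

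\begin{lemma}\label{A6}
We have $H=\langle z,r,s,y\rangle<G$, and~\eqref{perms} defines an isomorphism from $H$ onto $\A_6$ under which $x=(1\,3\,4\,5\,2)$.
\end{lemma}

\begin{proof}
We check~\eqref{Moore}. Multiplying monomial matrices gives
$$
Z^3=(ZR)^3=(RY)^2=I\quad\text{and}\quad(ZY)^2=b^{-1}I.
$$
The orthogonal matrix
$$
ZS=\frac12\begin{pmatrix}-c&1&a\\1&a&c\\a&c&-1\end{pmatrix}
$$
is symmetric, so its square is $I$. Next,
$$
2\,\tr(RS)=-1+c-a=0\quad\text{and}\quad2\,\tr(SY)=1+b^{-1}+b=0.
$$
A product of two involutions is conjugate to its inverse, so the inverses of $RS$ and $SY$ have trace $0$ as well. Hence $RS$ and $SY$ have characteristic polynomial $\lambda^3-1$, and $(RS)^3=(SY)^3=I$.

As $\A_6$ is simple and $z\neq1$, we may now identify $\langle z,r,s,y\rangle$ with $\A_6$ by~\eqref{perms}. Permuting the columns of $S$ and changing signs, we find
\begin{equation}\label{X}
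X:=SRZ^{-1}=\frac12\begin{pmatrix}c&1&-a\\-1&a&-c\\-a&c&1\end{pmatrix}.
\end{equation}
So $x=srz^{-1}=(1\,3\,4\,5\,2)$. The group $H=\langle x,y\rangle$ is transitive on the six points, and contains $x$ and $x^2y=(1\,4)(2\,3\,6\,5)$. Its order is therefore a multiple of $60$. The only proper subgroups of $\A_6$ of such order are copies of $\A_5$, and these have no element of order $4$. Hence $H=\A_6$.
\end{proof}

From now on we regard $H$ as $\A_6$, and let $K\cong\A_5$ be the stabilizer of the point $6$.

\begin{lemma}\label{Transitive}
The group $gKg^{-1}$ is a subgroup of $H$ that is transitive on the six points.
\end{lemma}

\begin{proof}
The elements $x$, $xr=(1\,4\,5)$ and $r$ of $K$ have orders $5$, $3$ and $2$, so $K=\langle x,r\rangle$. The matrix $X$ is orthogonal, and from~\eqref{X} we read off
$$
X+X^{-1}=\begin{pmatrix}c&0&-a\\0&a&0\\-a&0&1\end{pmatrix},\qquad D=(c-b)I-c(X+X^{-1}).
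$$
Thus $gxg^{-1}=x$. Also,
$$
DR=\begin{pmatrix}b^{-1}&0&-1\\0&b-a&0\\1&0&b\end{pmatrix}
=\begin{pmatrix}0&0&b^{-1}\\0&-1&0\\b&0&0\end{pmatrix}D=(ZYRZ^{-1})D,
$$
so that $grg^{-1}=zyrz^{-1}=(2\,4)(5\,6)$. Therefore $gKg^{-1}$ is generated by $(1\,3\,4\,5\,2)$ and $(2\,4)(5\,6)$, and these generate a transitive group.
\end{proof}

Let $\theta=\gamma\phi$ if $p\equiv1\pmod3$, and $\theta=\phi$ if $p\equiv2\pmod3$. The involution
$$
m=\begin{pmatrix}-1&0&0\\0&0&1\\0&1&0\end{pmatrix}^{\varphi}\in G
$$
is fixed by $\theta$. So $\rho\colon h\mapsto mh^\theta m$ is an automorphism of $\PGL_3(p^2)$ with $\rho^2=1$ and $G^\rho=G$.

\begin{lemma}\label{Symmetry}
The automorphism $\rho$ preserves $H$ and acts on it as conjugation by $(1\,2)$. Moreover, $g^\rho=(rz)g(rz)^{-1}$ and $g\in G$.
\end{lemma}

\begin{proof}
By quadratic reciprocity, $5$ is a non-square modulo $p$. So $a^p$ is the other root $-c$ of $\lambda^2+\lambda-1$, and $c^p=-a$. Also, $b^p=b$ or $b^{-1}$ according as $p\equiv1$ or $2\pmod3$. On each of $z,r,s,y,g$, the effect of $\gamma$ is to replace $b$ by $b^{-1}$: indeed $Z,R,S$ are orthogonal and do not involve $b$, the inverse transpose of $Y$ is $Y^\T$, and that of $D$ is $\frac12D'$ by~\eqref{inverse}. So for either residue of $p$, the effect of $\theta$ on these five elements is the substitution $(a,b,c)\mapsto(-c,b^{-1},-a)$. That is, $z^\theta=z$, $r^\theta=r$, $y^\theta=(Y^\T)^\varphi$ and
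$$
s^\theta=\begin{pmatrix}-1&c&a\\c&a&1\\a&1&-c\end{pmatrix}^{\varphi},\qquad
g^\theta=\begin{pmatrix}b&0&1\\0&b-a&0\\1&0&-b^{-1}\end{pmatrix}^{\varphi}.
$$
Conjugation by $m$ swaps the last two rows, swaps the last two columns, and negates the off-diagonal entries of the first row and column. Hence $\rho$ inverts $z$ and fixes $r,s,y$, just as conjugation by $(1\,2)$ does, and
$$
g^\rho=\begin{pmatrix}b&-1&0\\-1&-b^{-1}&0\\0&0&b-a\end{pmatrix}^{\varphi}
=(-RZDZ^{-1}R)^\varphi=(rz)g(rz)^{-1}.
$$

The determinant identifies $\PGL_3(p^2)/G$ with $\mathbb{F}_{p^2}^\times/(\mathbb{F}_{p^2}^\times)^3$, a group of order $3$. On this group $\gamma$ acts by inversion and $\phi$ by taking $p$th powers, so $\theta$ and $\rho$ act by inversion. But $\rho$ fixes $Gg$, since $g^\rho$ is conjugate to $g$. Hence $g\in G$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$]
Lemmas~\ref{A6} and~\ref{Maximal} show that $H\cong\A_6$ is a maximal subgroup of $G$, and Lemma~\ref{Symmetry} shows that $g\in G$. By Lemma~\ref{Transitive}, we may apply Lemma~\ref{Coset} to the maximal subgroup $K$ of $H$. So $g^{-1}\notin HgH$, and $\Ga=\Cos(G,H,g)$ is a $6$-regular digraph on which $G$ is vertex-primitive, arc-transitive and $2$-arc-transitive.

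By Lemma~\ref{Symmetry}, $\rho$ preserves both $H$ and $HgH$. Hence $Hh\mapsto Hh^\rho$ is an automorphism of $\Ga$, which normalizes $G$ and induces $\rho$ on it. The automorphism $\rho$ of $G$ is not inner, since $\Nor_G(H)=H$ and $(1\,2)$ induces an outer automorphism of $\A_6$. Thus $\Aut(\Ga)$ contains $G{:}\langle\rho\rangle$, a group of order $2|G|$, and equality holds by Lemma~\ref{Index}. Since $\rho$ and $\theta$ differ by an inner automorphism of $G$, we conclude that $\Aut(\Ga)=G{:}\langle\theta\rangle$.
\end{proof}

\begin{remark}
It is noted in~\cite{GLX2017} that these digraphs are not $3$-arc-transitive. The same holds for every digraph satisfying the hypotheses of Lemma~\ref{Index}: there are $6^3$ three-arcs starting at a given vertex, whereas its stabilizer has order $360$ or $720$, and neither is divisible by $6^3$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Aschbacher2000}
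M. Aschbacher, \emph{Finite group theory}, 2nd ed., Cambridge University Press, Cambridge, 2000.

\bibitem{Blichfeldt1917}
H. F. Blichfeldt, \emph{Finite collineation groups}, University of Chicago Press, Chicago, 1917.

\bibitem{vanBon2003}
J. van Bon, Thompson--Wielandt-like theorems revisited, \emph{Bull. London Math. Soc.} 35 (2003), 30--36.

\bibitem{BHR2013}
J. N. Bray, D. F. Holt and C. M. Roney-Dougal, \emph{The maximal subgroups of the low-dimensional finite classical groups}, Cambridge University Press, Cambridge, 2013.

\bibitem{CY2026}
L. Chen and F.-G. Yin, Exceptional groups and the $s$-arc-transitivity of vertex-primitive digraphs, II, arXiv:2607.14603.

\bibitem{CM1980}
H. S. M. Coxeter and W. O. J. Moser, \emph{Generators and relations for discrete groups}, 4th ed., Springer, Berlin, 1980.

\bibitem{GLX2017}
M. Giudici, C. H. Li and B. Xia, An infinite family of vertex-primitive $2$-arc-transitive digraphs, \emph{J. Combin. Theory Ser. B} 127 (2017), 1--13; arXiv:1609.06809.

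\bibitem{Knapp1973}
W. Knapp, On the point stabilizer in a primitive permutation group, \emph{Math. Z.} 133 (1973), 137--168.

\bibitem{LPS1987}
M. W. Liebeck, C. E. Praeger and J. Saxl, A classification of the maximal subgroups of the finite alternating and symmetric groups, \emph{J. Algebra} 111 (1987), 365--383.

\bibitem{Mitchell1911}
H. H. Mitchell, Determination of the ordinary and modular ternary linear groups, \emph{Trans. Amer. Math. Soc.} 12 (1911), 207--242.

\bibitem{Moore1897}
E. H. Moore, Concerning the abstract groups of order $k!$ and $\frac12k!$ holohedrically isomorphic with the symmetric and the alternating substitution-groups on $k$ letters, \emph{Proc. London Math. Soc.} 28 (1897), 357--366.

\bibitem{Praeger1989}
C. E. Praeger, Highly arc transitive digraphs, \emph{European J. Combin.} 10 (1989), 281--292.

\bibitem{Praeger1990}
C. E. Praeger, Finite primitive permutation groups: a survey, in \emph{Groups---Canberra 1989}, Lecture Notes in Math. 1456, Springer, Berlin, 1990, 63--84.

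\bibitem{YFX2022}
F.-G. Yin, Y.-Q. Feng and B. Xia, The smallest vertex-primitive $2$-arc-transitive digraph, arXiv:2206.05908.

\end{thebibliography}

\end{document}
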